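# Universal regularizing shifts for degenerate multi-solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when $N$ solitons of equal speed can be merged into a bounded complex solution, for every $N$ and every equation whose multi-solitons have Hirota's standard form. At a generic speed the answer depends only on the sign $\sigma$ of the interaction coefficient of two nearby solitons: a bounded degenerate $N$-soliton exists if and only if $\sigma^{N-1}=1$. In all these cases one explicit $\mathcal{PT}$-symmetric formula for the shifts produces it. Thus all orders can be regularized for the Korteweg-de Vries, Sawada-Kotera and Toda equations, but only odd orders for slow solitons of the good Boussinesq equation. For $\sigma=1$ we find the infimum of the amplitude, which is the same for all $N\geq2$. We also prove that all local charges are real, and we construct bounded collisions of arbitrarily many degenerate compounds.

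## 1. Introduction

A multi-soliton solution describes the scattering of solitary waves with different speeds. Making the speeds equal requires a singular limit. For the real Korteweg-de Vries (KdV) equation this limit yields the negatons, which have poles [1]. Correa and Fring [2] discovered that imaginary shifts in the phases can remove the poles. They proved this for the degenerate KdV two-soliton, exhibited shifts for three solitons, and computed the energies numerically. They also proposed that the procedure applies to integrable systems in general, and asked for a universal form of the shifts valid for any number of degenerate constituents.

Cen, Correa and Fring [3] then gave the logarithmic displacements of the KdV constituents for all $N$, and explained the reality of the charges by asymptotic separation. Multiple-pole solutions have also been studied for the modified KdV, sine-Gordon, nonlinear Schrödinger and Hirota equations [4–7]. Real solutions of the modified KdV equation give complex KdV solutions through a Miura map [8]. Applied to [4], this map supplies regular degenerate KdV solitons of higher order, but the route is special to KdV. To our knowledge the general question raised in [2] has remained open.

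Here we answer it for all equations with multi-solitons of Hirota's standard form, without using a Lax pair or a determinant formula for the solution. Universal shifts exist, but the procedure is not always applicable. It fails exactly when nearby solitons have a negative interaction coefficient and $N$ is even. For KdV we obtain in addition a sharp quantitative statement. For every $N\ge2$ the infimum of the amplitudes of degenerate $N$-solitons is twice the height of one real soliton.

Our method is to make the shifts large, so that the constituents stay far apart at all times. Three known ideas enter:

- Separated trains of similar solitons follow a complex Toda chain [9].
- The $\tau$-functions of the nilpotent Toda chain are rectangular Schur polynomials [10].
- Large internal parameters resolve a high-order solution into elementary ones, as for rogue waves [11].

What we add is an estimate that is uniform on the whole $(x,t)$-plane, a choice of shifts that controls all phases at all times, and a topological obstruction in the remaining case.

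Section 2 sets up the degenerate limit and the uniform estimate. Section 3 contains the existence criterion, the optimal amplitude and the charges. Section 4 treats collisions of compounds, and section 5 concludes.

## 2. Degenerate complex multi-solitons from a confluent limit

### 2.1 Hirota's multi-solitons, generalities

Let the solitons of a bilinear equation $P(D_x,D_t)\tau\cdot\tau=0$ be labelled by a real parameter $z$. They have wave number $\alpha(z)>0$, speed $v(z)$ and a symmetric interaction coefficient $\varkappa(z,z')$ with $\varkappa(z,z)=0$. These functions are real analytic near the points used. We assume that

$$
\tau=\sum_{S\subset\{1,\dots,N\}}\ \prod_{a\in S}c_a e^{\eta(z_a)}\prod_{\substack{a,b\in S\\ a<b}}\varkappa(z_a,z_b),\qquad \eta(z)=\alpha(z)\,[x-v(z)t],\tag{2.1}
$$

is a solution for all $N$, all distinct $z_a$ and all $c_a\in\mathbb C$. The field is $u=2(\ln\tau)_{xx}$. For KdV it solves $u_t+6uu_x+u_{xxx}=0$.

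Being symmetric, $\varkappa$ is divisible by $(z-z')^2$. We call $z_0$ *generic* if $v'(z_0)\neq0$ and the quotient is nonzero at $(z_0,z_0)$. The sign of the quotient there is denoted by $\sigma$.

Standard examples [12, 13] are listed below, for two solitons with wave numbers $\alpha,\beta$ and speeds $v,w$.

| Equation | $P$ | Speed | $\varkappa$ | $\sigma$ |
|---|---|---|---|---|
| KdV | $D_xD_t+D_x^4$ | $v=\alpha^2$ | $\frac{(\alpha-\beta)^2}{(\alpha+\beta)^2}$ | $+1$ |
| Sawada-Kotera | $D_xD_t+D_x^6$ | $v=\alpha^4$ | $\frac{(\alpha-\beta)^2(\alpha^2-\alpha\beta+\beta^2)}{(\alpha+\beta)^2(\alpha^2+\alpha\beta+\beta^2)}$ | $+1$ |
| Toda, $x\in\mathbb R$ | $D_t^2-4\sinh^2\frac{D_x}2$ | $v=\frac2\alpha\sinh\frac\alpha2$ | $\frac{\sinh^2[(\alpha-\beta)/4]}{\sinh^2[(\alpha+\beta)/4]}$ | $+1$ |
| Boussinesq | $D_t^2-D_x^2-D_x^4$ | $v^2=1+\alpha^2$ | $\frac{3(\alpha-\beta)^2+(v-w)^2}{3(\alpha+\beta)^2+(v-w)^2}$ | $+1$ |
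| good Boussinesq | $D_t^2-D_x^2+D_x^4$ | $v^2=1-\alpha^2$ | $\frac{3(\alpha-\beta)^2-(v-w)^2}{3(\alpha+\beta)^2-(v-w)^2}$ | $\operatorname{sgn}(4v^2-1)$ |

The last row follows from the previous one by $(x,t)\to(ix,it)$. There we take $z=v$, and $\varkappa\sim(4v^2-1)(v-w)^2/(12\alpha^4)$ as $w\to v$. Its points $v=\pm1/2$ are the only nongeneric ones in the table.

### 2.2 The degenerate limit

Fix a generic $z_0$ and write $\alpha=\alpha(z_0)$, $v=v(z_0)$. Introduce

$$
\xi=x-vt,\qquad s=\lambda t,\qquad \zeta=-\lambda^{-1}\alpha(z)\,[v(z)-v].
$$

Since $v'(z_0)\ne0$, we may use $\zeta$ as the soliton parameter near $z_0$. We fix $\lambda>0$ so that

$$
\eta=\alpha(\zeta)\,\xi+\zeta s,\qquad \varkappa(\zeta,\zeta')=\sigma(\zeta-\zeta')^2B(\zeta,\zeta'),\qquad B(0,0)=1 .
$$

For KdV, $\lambda=4\alpha^3$ and $\alpha(\zeta)=\alpha-2\alpha\zeta+\dots$.

Collect $N$ complex *shifts* in the polynomial $\mu(\zeta)=\sum_{j=0}^{N-1}\mu_j\zeta^j$, and put $\theta=\operatorname{Im}\mu_0$. In (2.1) choose

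$$
c_a=\frac{\rho(\zeta_a)\,e^{\mu(\zeta_a)}}{\prod_{b\neq a}(\zeta_a-\zeta_b)},\qquad 
\rho(\zeta)=\left[\frac{B(\zeta,\zeta)}{\prod_{b=1}^NB(\zeta,\zeta_b)}\right]^{1/2}.\tag{2.2}
$$

These are the residues of $\rho e^{\mu}/\prod_b(\zeta-\zeta_b)$. Because $\varkappa$ vanishes on the diagonal, the terms of (2.1) with $|S|=n$ add up to an $n$-fold contour integral. In it we can let all $\zeta_b$ tend to zero. The convergence is locally uniform in complex $(x,t)$, so the limit solves the same equation.

The limit is the *degenerate $N$-soliton*

$$
\tau=\sum_{n=0}^N\sigma^{n(n-1)/2}e^{n\alpha\xi}\langle F_n\rangle_n,\qquad 
F_n=\prod_{a=1}^n\rho(\zeta_a)e^{[\alpha(\zeta_a)-\alpha]\xi}\prod_{a<b}B(\zeta_a,\zeta_b).\tag{2.3}
$$

Here $\rho$ has its limiting value, $F_n(0)=1$, and

$$
\langle F\rangle_n=\frac1{n!}\oint\!\cdots\!\oint F\,\prod_{a<b}(\zeta_a-\zeta_b)^2\prod_{a=1}^n\frac{e^{s\zeta_a+\mu(\zeta_a)}\,d\zeta_a}{2\pi i\,\zeta_a^N},
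$$

with small circles around the origin. Only $\rho e^\mu$ modulo $\zeta^N$ matters. Hence any analytic numerator in (2.2) that is nonzero at the origin gives a member of this family. The limits taken in [2] are of this kind.

The factor $\rho$ makes the $\mathcal{PT}$-symmetry visible. Replace $S$ by its complement in (2.1) and divide by the term with $|S|=N$. This gives (2.1) at $(-x,-t)$, with coefficients

$$
\frac1{c_a\prod_{b\ne a}\varkappa(\zeta_a,\zeta_b)}=\sigma^{N-1}\frac{\rho(\zeta_a)e^{-\mu(\zeta_a)}}{\prod_{b\ne a}(\zeta_a-\zeta_b)} .
$$

If $\sigma^{N-1}=1$ and all $\mu_j$ are imaginary, these coefficients equal $\bar c_a$. In that case, also in the limit,

$$
u(x,t)=\overline{u(-x,-t)} .\tag{2.4}
$$

### 2.3 Splitting into one-solitons

Write $e^{s\zeta+\mu(\zeta)}=\sum_jh_j\zeta^j$, with $h_j=0$ for $j<0$. Expanding the two Vandermonde determinants gives

$$
H_n(s):=\langle1\rangle_n=\det(h_{N-1-a-b})_{a,b=0}^{n-1}=(-1)^{n(n-1)/2}e^{n\mu_0}S_n(s).
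$$

By the Jacobi-Trudi formula, $S_n$ is the Schur polynomial of the rectangle with $n$ rows and $N-n$ columns, in the variables $(s+\mu_1,\mu_2,\dots)$. In particular $S_0=S_N=1$. We use two standard facts [14, section I.3]:

- If $\mu_1=\dots=\mu_{N-1}=0$, then $S_n=s^{n(N-n)}\prod_{j=1}^n(j-1)!/(N-j)!$.
- Reversing the signs of all variables turns $S_n$ into $(-1)^{n(N-n)}S_{N-n}$.

Give $s$ weight one and $\mu_j$ weight $j$. For a monomial $Z$ of degree $k$ in the $\zeta_a$, counting powers shows that $e^{-n\mu_0}\langle Z\rangle_n$ is a homogeneous polynomial of weight $n(N-n)-k$. It vanishes if this weight is negative.

For $1\le n\le N$ define

$$
d_n=\frac{H_n}{H_{n-1}},\qquad p_n=\sigma^{n-1}d_n,\qquad X_n=p_n(s)e^{\alpha\xi},\qquad \Pi=\prod_{n=1}^N(1+|X_n|).
$$

**Lemma 1.** *Let $s$ be real and $K,R\geq1$. Suppose that*

$$
|s|\le KR,\qquad |\mu_j|\le KR^j,\qquad |H_n(s)|\ge K^{-1}R^{n(N-n)}
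$$

*for all $j$ and $n$. Then $|p_n|$ is comparable to $R^{N+1-2n}$. For complex $\xi,s'$ with $\alpha|\operatorname{Im}\xi|\le2\pi$ and $|s'|\le1$,*

$$
\tau(\xi,s+s')=\prod_{n=1}^N(1+X_n)+O(\mathcal E\,\Pi),\qquad \mathcal E=R^{-1/2}e^{-\alpha|\operatorname{Re}\xi|/(4N)} .\tag{2.5}
$$

*The constants depend only on $K$, $N$, the equation and $z_0$.*

*Proof.* By homogeneity, $|\langle Z\rangle_n|\le CR^{n(N-n)-k}$ for a monomial of degree $k$. So $|H_n|$ is comparable to $R^{n(N-n)}$, which gives the size of $p_n$. Moreover $|\langle Z\rangle_n|\le CR^{-k}|H_n|$.

Absorb $e^{s'\sum\zeta_a}$ into $F_n$. Only its Taylor coefficients of degree at most $N^2$ contribute, and they are $O((1+|\xi|)^{N^2})$. Hence, for each monomial $Z$,

$$
\sigma^{n(n-1)/2}e^{n\alpha\xi}\langle ZF_n\rangle_n=X_1\cdots X_n\left[Z(0)+O\!\left(\frac{(1+|\xi|)^{N^2}}R\right)\right].
$$

There is no error for $n=0$ or $n=N$. For $0<n<N$ we have

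$$
\frac{|X_1\cdots X_n|}{\Pi}\le\min\{1,|X_1|,|X_N|^{-1}\}\le C\min\{1,R^Ne^{-\alpha|\operatorname{Re}\xi|}\}\le CR^{1/2}e^{-\alpha|\operatorname{Re}\xi|/(2N)} .
$$

Therefore, for all $n$,

$$
\sigma^{n(n-1)/2}e^{n\alpha\xi}\langle ZF_n\rangle_n=Z(0)\,X_1\cdots X_n+O(\mathcal E\,\Pi).\tag{2.6}
$$

Finally, $X_{n+1}/X_n=O(R^{-2})$. The $n$-th elementary symmetric function of the $X$'s is thus $X_1\cdots X_n(1+O(R^{-2}))$, again with no error for $n=0,N$. Summing (2.6) over $n$ with $Z=1$ gives (2.5). ∎

The lemma reduces regularity to a question about the phases of the $p_n$. Suppose that

$$
|\operatorname{Arg}p_n|\le\pi-\gamma\quad\text{for all }n,\qquad \gamma>0,\tag{2.7}
$$

and let $0<\gamma'<\gamma$. In the strip $\alpha|\operatorname{Im}\xi|\le\gamma'$ we have $|1+X_n|\ge(1+|X_n|)\sin\frac{\gamma-\gamma'}2$. Once $R$ exceeds a threshold depending on $K,\gamma,\gamma'$, it follows that in this strip

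$$
\tau\ne0,\qquad \ln\tau=\sum_{n=1}^N\ln(1+X_n)+O(\mathcal E).\tag{2.8}
$$

Cauchy's estimates in $\xi$ and $s'$ now give, for real $\xi$ and $a+b\ge2$,

$$
\partial_x^a\partial_t^b\ln\tau=(-v)^b\sum_{n=1}^N\partial_\xi^{a+b}\ln(1+X_n)+O(\mathcal E).\tag{2.9}
$$

So $u$ is approximately a sum of $N$ complex one-solitons

$$
u_\varphi(y)=\frac{\alpha^2}2\operatorname{sech}^2\frac{\alpha y+i\varphi}2,\qquad \sup_{y\in\mathbb R}|u_\varphi(y)|=\frac{\alpha^2}{1+\cos\varphi},
$$

with phases $\varphi=\operatorname{Arg}p_n$ and centres $\xi=-\alpha^{-1}\ln|p_n|$. At any point, all but at most one of them are $O(1/R)$. Consequently

$$
|u|\le\frac{\alpha^2}{1-\cos\gamma}+O(R^{-1/2}).\tag{2.10}
$$

For arbitrary fixed shifts, Lemma 1 applies at large $|s|$ with $R=|s|$, since

$$
p_n=e^{\mu_0}(-\sigma)^{n-1}\frac{(n-1)!}{(N-n)!}\,s^{N+1-2n}\,[1+O(1/s)].\tag{2.11}
$$

For KdV these are the logarithmic displacements of [3]. The limiting phases $\varphi_n^\pm\in(-\pi,\pi]$ as $s\to\pm\infty$ are given by

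$$
e^{i\varphi_n^\pm}=e^{i\theta}(-\sigma)^{n-1}(\pm1)^{N-1}.\tag{2.12}
$$

Put $\xi=y-\alpha^{-1}\ln|p_n|$. By (2.5), $\tau/(X_1\cdots X_{n-1})$ tends to $1+e^{\alpha y+i\varphi_n^\pm}$, locally uniformly in complex $y$ in the strip of Lemma 1. Thus $u\to u_{\varphi_n^\pm}$ away from the poles of the limit, and

$$
\sup_{\mathbb R^2}|u|\ge\frac{\alpha^2}{1+\cos\varphi_n^\pm}.\tag{2.13}
$$

In particular $u$ is unbounded if some $\varphi_n^\pm$ equals $\pi$.

## 3. Regularized degenerate multi-solitons

### 3.1 Degenerate two- and three-solitons

For $N=2$ the symmetry of $B$ gives $\rho'(0)=0$, and (2.3) reads

$$
\tau=1+[s+\alpha'(0)\xi+\mu_1]\,e^{\alpha\xi+\mu_0}-\sigma e^{2\alpha\xi+2\mu_0}.\tag{3.1}
$$

For KdV this is the solution of [2], with $\mu_0=\mu$ and $\mu_1=-2\nu$.

Here $p_1=e^{\mu_0}(s+\mu_1)$ and $p_2=-\sigma e^{\mu_0}/(s+\mu_1)$. For nonreal $\mu_1$, each of them turns through an angle $\pi$ as $s$ runs over the real line. When $\sigma=1$ they sweep the same half-plane, which can be placed away from the negative axis. When $\sigma=-1$ they sweep complementary half-planes, and (2.7) must fail.

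For $N=3$ we have $S_{1}=\frac12(s+\mu_1)^2+\mu_2$ and $S_{2}=\frac12(s+\mu_1)^2-\mu_2$, so that

$$
p_1=e^{\mu_0}S_1,\qquad p_2=-\sigma e^{\mu_0}S_2/S_1,\qquad p_3=e^{\mu_0}/S_2 .
$$

Each $p_n$ now has the same phase at $s=\pm\infty$, and we shall see that both signs of $\sigma$ are admissible.

### 3.2 Degenerate $N$-solitons

**Theorem 1.** *At a generic point, a degenerate $N$-soliton with $u$ bounded on $\mathbb R^2$ exists if and only if $\sigma^{N-1}=1$. When this holds, take*

$$
\mu(\zeta)=i\theta+i\varepsilon\sum_{j=1}^{N-1}\frac{(\Lambda\zeta)^j}{N-j},\qquad
\begin{cases}\theta\in(-\pi,0)\ \text{arbitrary},&\sigma=+1,\\ \theta=\varepsilon/N,&\sigma=-1.\end{cases}\tag{3.2}
$$

*For all sufficiently small $\varepsilon>0$ and all $\Lambda\ge\Lambda_0(\varepsilon)$, the function $\tau$ has no real zeros. All derivatives of $\ln\tau$ of order at least two are bounded, and $u$ is $\mathcal{PT}$-symmetric.*

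The coefficients in (3.2) are chosen to produce the Hilbert matrix in the following lemma, which does not involve the equation.

**Lemma 2.** *Let $\mu=i\varepsilon Q$, where $Q(\zeta)=\sum_{j=0}^{N-1}\zeta^j/(N-j)$. There are $s_0,\varepsilon_0>0$, depending only on $N$, such that for $0<\varepsilon\le\varepsilon_0$ no $H_n$ has a real zero, and*

$$
\operatorname{Im}d_n(s)>0\qquad\text{for }|s|\le s_0,\tag{3.3}
$$

$$
d_n(s)=(-1)^{n-1}\frac{(n-1)!}{(N-n)!}\,s^{N+1-2n}\,[1+O(\varepsilon)]\qquad\text{uniformly for }|s|\ge s_0 .\tag{3.4}
$$

*Proof.* Let $m=\lceil N/2\rceil$ and $M=(h_{N-1-a-b})_{a,b=0}^{m-1}$. All indices occurring in $M$ lie between $0$ and $N-1$. For real $s$,

$$
\sum_j(\operatorname{Im}h_j)\,\zeta^j=e^{s\zeta}\sin(\varepsilon Q(\zeta)).
$$

So the real symmetric matrix $\varepsilon^{-1}\operatorname{Im}M$ extends continuously to $\varepsilon=0$. At $s=\varepsilon=0$ its entries are

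$$
\frac1{a+b+1}=\int_0^1y^{a+b}\,dy ,
$$

and this matrix is positive definite. Hence $\operatorname{Im}M$ is positive definite for $|s|\le s_0$ and $0<\varepsilon\le\varepsilon_0$, with suitable $s_0,\varepsilon_0$.

Let $M_n$ be the leading $n\times n$ block, $n\le m$. As $M_n$ is symmetric,

$$
\operatorname{Im}(f^\dagger M_nf)=f^\dagger(\operatorname{Im}M_n)f>0\qquad\text{for all } f\neq0 .
$$

Thus $H_n=\det M_n\ne0$. Solve $M_nf=(0,\dots,0,d_n)^T$. By Cramer's rule the last component of $f$ is one, so $d_n=f^\dagger M_nf$. This proves (3.3) for $n\le m$.

The shifts are imaginary, so the sign rule for Schur polynomials gives $S_{N-n}(s)=(-1)^{n(N-n)}\overline{S_n(-s)}$. Hence the remaining $H_n$ are also nonzero for $|s|\le s_0$, and

$$
d_{N+1-n}(s)=1\big/\,\overline{d_n(-s)} .
$$

The right side has the same argument as $d_n(-s)$. This proves (3.3) for all $n$.

Finally, $H_n$ is a polynomial in $s$ of degree $n(N-n)$ with coefficients analytic in $\varepsilon$. At $\varepsilon=0$ it is a monomial. For $|s|\ge s_0$ it therefore equals that monomial times $1+O(\varepsilon)$. After decreasing $\varepsilon_0$, this excludes zeros there and gives (3.4). ∎

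*Proof of Theorem 1, existence.* First let $\Lambda=1$. The shift (3.2) differs from that of Lemma 2 by a constant, which multiplies every $d_n$ by $e^{i(\theta-\varepsilon/N)}$.

If $\sigma=1$, then (3.3) and (3.4) give, for all real $s$,

$$
\theta-C\varepsilon\le\arg p_n\le\theta+\pi+C\varepsilon .
$$

So (2.7) holds with

$$
\gamma=\vartheta-C\varepsilon,\qquad \vartheta:=\operatorname{dist}(\theta,\pi\mathbb Z).\tag{3.5}
$$

If $\sigma=-1$ and $N$ is odd, the factor $e^{i(\theta-\varepsilon/N)}$ is one and $p_n=(-1)^{n-1}d_n$. By (3.3), $p_n$ is nonreal on the compact interval $|s|\le s_0$. Since $N+1-2n$ is even, (3.4) gives

$$
|\operatorname{Arg}p_n|\le C\varepsilon\qquad\text{for }|s|\ge s_0 .\tag{3.6}
$$

Again (2.7) holds for all real $s$, with some $\gamma=\gamma(\varepsilon)>0$.

Now fix $\varepsilon$ and let $\Lambda\geq1$. By homogeneity, $H_n(s)$ is replaced by $\Lambda^{n(N-n)}H_n(s/\Lambda)$, so $\gamma$ is unchanged. The polynomial $H_n$ has exact degree $n(N-n)$ and no real zeros. Lemma 1 therefore applies at every real $s$, with

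$$
R=\Lambda+|s|
$$

and with $K$ independent of $s$ and $\Lambda$. For large $\Lambda$, (2.8) and (2.9) hold on the whole plane. This proves that $\tau\neq0$ and that the derivatives are bounded. The symmetry is (2.4).

*Nonexistence.* Let $\sigma=-1$ and $N$ be even, and suppose that $u$ is bounded for some shifts. A real zero of $\tau$ would be a pole of $u$, so there is none. By (2.12),

$$
\varphi_n^+=\operatorname{Arg}e^{i\theta},\qquad \varphi_n^-=\operatorname{Arg}(-e^{i\theta})\qquad\text{for all }n .
$$

By (2.13), neither value is $\pi$.

Let $W(s)$ be the total change of $\arg\tau$ as $\xi$ runs over the real line. From (2.3), $\tau\to1$ as $\xi\to-\infty$ and $\tau e^{-N\alpha\xi}\to\pm e^{N\mu_0}$ as $\xi\to+\infty$, locally uniformly in $s$. So $W$ is continuous and constant modulo $2\pi$, hence constant.

For large $|s|$, (2.8) applies and its error vanishes at $\xi=\pm\infty$. Thus $W=\sum_n\operatorname{Arg}p_n$. Letting $s\to\pm\infty$ gives

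$$
N\operatorname{Arg}e^{i\theta}=N\operatorname{Arg}(-e^{i\theta}),
$$

which is impossible. ∎

In the excluded case, the last argument shows that $\tau$ has a real zero whenever $\theta\notin\pi\mathbb Z$. For $\theta\in\pi\mathbb Z$ the solution may instead be smooth but unbounded. An example is (3.1) with $\sigma=-1$, $\mu_0=0$ and $\mu_1=i$, for which $\operatorname{Im}\tau=e^{\alpha\xi}$.

### 3.3 The least amplitude

The same shifts are asymptotically optimal in two respects.

**Theorem 2.** *Let $\sigma=1$ and $N\ge2$. Fix $\theta$ with $\vartheta=\operatorname{dist}(\theta,\pi\mathbb Z)>0$. Over all degenerate $N$-solitons with $\operatorname{Im}\mu_0=\theta$,*

$$
\inf\ \sup_{\mathbb R^2}|u|=\frac{\alpha^2}{1-\cos\vartheta}.
$$

*The supremum of the numbers $r$ for which one of them has $\tau\ne0$ for all real $t$ and all $|\operatorname{Im}x|<r$ is $\vartheta/\alpha$. If $\vartheta=0$, every such solution is unbounded.*

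*Proof.* By (2.12), both $\theta$ and $\theta+\pi$ occur as limiting phases modulo $2\pi$. One of them has absolute value $\pi-\vartheta$. So (2.13) gives the lower bound and the last assertion.

The corresponding limit $1+e^{\alpha y+i\varphi}$ has a zero with $|\operatorname{Im}y|=\vartheta/\alpha$. By Hurwitz's theorem, zeros of $\tau$ approach it at large times. Hence $r\le\vartheta/\alpha$.

For the converse, complex conjugation allows us to assume $\theta\in(-\pi,0)$. Use (3.2), and insert (3.5) into (2.8) and (2.10). Taking first $\varepsilon$ small and then $\Lambda$ large approaches both bounds. ∎

The best choice is $\theta=\pm\pi/2$. It gives the amplitude $\alpha^2$, twice that of a real one-soliton, and the half-width $\pi/(2\alpha)$. Neither value depends on $N$ or on the equation.

### 3.4 Energies and higher charges

By a local charge we mean $I=\int\mathcal H\,dx$, where $\mathcal H_t+\mathcal J_x=0$ on solutions. The density $\mathcal H$ and the flux $\mathcal J$ are real polynomials, without constant term, in the derivatives of $\ln\tau$ of order at least two. The separation argument of [3] can now be carried out with error bounds and for any of our equations.

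**Theorem 3.** *Every bounded degenerate $N$-soliton has $I=NI_1$, where $I_1\in\mathbb R$ is the charge of the real one-soliton.*

*Proof.* By (2.3) the fields decay exponentially in $x$, locally uniformly in $t$. So $I$ is finite and constant.

By (2.13), $|\varphi_n^+|<\pi$ for all $n$, so (2.9) applies as $t\to\infty$. Its error tends to zero in $L^1$ and in $L^\infty$. The $N$ profiles are uniformly bounded with exponential tails, and by (2.11) their mutual distances diverge. Hence $I$ is the sum of the charges of the one-solitons $u_{\varphi_n^+}$.

The density of the real one-soliton is analytic and decaying in the strip $\alpha|\operatorname{Im}y|<\pi$. Shifting the contour shows that each of the $N$ charges equals $I_1$. ∎

For the KdV density $\mathcal H=-u^3+\frac12u_x^2$ one has $I_1=-\frac4{15}\alpha^5+\frac1{15}\alpha^5$. The energy is therefore $-N\alpha^5/5$, as found numerically in [2] for $N=2,3$.

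## 4. Scattering of regularized compounds

Let $z_1,\dots,z_J$ be generic points with speeds $v_1<\dots<v_J$. Merge $N_j$ solitons at $z_j$, using (2.2) within each group. We displace the $j$-th compound by a real amount $x_j$, by including the factor $e^{-\alpha(z_a)x_j}$ in its coefficients $c_a$. Its variables are $\xi_j=x-v_jt-x_j$ and $s_j=\lambda_jt$.

**Theorem 4.** *Suppose that $\sigma_j^{N_j-1}=1$ for all $j$, and that $\varkappa_{ij}:=\varkappa(z_i,z_j)>0$ for $i\ne j$. Then there are shifts of the form (3.2) and positions $x_j$ for which $\tau$ has no real zeros and $u$ is bounded on $\mathbb R^2$. Every local charge equals $\sum_jN_jI_1(z_j)$.*

*Proof.* **Parameters.** Use the same $\varepsilon$ and $\Lambda$ for all compounds, with $\theta_j=-\pi/2$ when $\sigma_j=1$. For small $\varepsilon$ we claim that

$$
1+Y+Y'+\varkappa_{ij}YY'\ne0\qquad\text{whenever } |\operatorname{Arg}Y|,\,|\operatorname{Arg}Y'|\le\tfrac\pi2+C\varepsilon .\tag{4.1}
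$$

Indeed, a zero means $-Y'=(1+Y)/(1+\varkappa_{ij}Y)$. This Möbius map sends the closed right half-plane, including $\infty$, onto a compact subset of the open right half-plane. For small $\varepsilon$ it therefore sends the sector in (4.1) into $|\operatorname{Arg}|<\frac\pi2-C\varepsilon$, which does not contain $-Y'$. Fix such an $\varepsilon$.

Put $x_j=\Lambda a_j$. Choose the $a_j$ so that no three of the lines $x=v_jt+a_j$ are concurrent. We also require that all crossings occur at times with $\lambda_j|t|>s_0(N_j)$ for every $j$. Generic large $a_j$ have both properties.

**Approximation.** The confluent $\tau$-function is a sum over $\mathbf n=(n_1,\dots,n_J)$, with $0\le n_j\le N_j$. Each term is a product of the integrals in (2.3), coupled by the factors $\varkappa$ between different groups.

Expand these factors in Taylor series. Only finitely many monomials contribute, and for each of them the integral factorizes. Apply (2.6) to every factor, with $R=\Lambda+|t|$. With $\Pi=\prod_j\Pi_j$ we obtain

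$$
\tau=\sum_{\mathbf n}\prod_{i<j}\varkappa_{ij}^{n_in_j}\prod_jX_1^{(j)}\cdots X_{n_j}^{(j)}+O\Big(\Pi\sum_j\mathcal E_j\Big).\tag{4.2}
$$

As in Lemma 1, this holds in a complex neighbourhood of fixed size around each real point. By Cauchy's estimates every derivative of $\tau$ is $O(\Pi)$. It thus suffices to show that $\inf_{\mathbb R^2}|\tau|/\Pi>0$ for large $\Lambda$.

**Lower bound.** Otherwise there is a sequence $(x,t,\Lambda)$ with $\Lambda\to\infty$ and $\tau/\Pi\to0$. Pass to a subsequence along which every $X_n^{(j)}$ converges on the Riemann sphere.

Consecutive ratios within a compound are $O(R^{-2})$. So for each $j$ the first $m_j$ of these quantities tend to $\infty$, the next tends to a finite $Y_j$, and the rest tend to zero. We set $Y_j=0$ if $m_j=N_j$.

Divide (4.2) by $\prod_jX_1^{(j)}\cdots X_{m_j}^{(j)}$. Only the terms with $n_j\in\{m_j,m_j+1\}$ survive, and $\Pi$ divided by the modulus of the same product stays bounded. We conclude that

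$$
\sum_{S\subset\{1,\dots,J\}}\ \prod_{j\in S}\tilde Y_j\prod_{\substack{i,j\in S\\i<j}}\varkappa_{ij}=0,\qquad \tilde Y_j=Y_j\prod_{i\neq j}\varkappa_{ij}^{m_i}.\tag{4.3}
$$

If $Y_j\ne0$, then $\xi_j=O(\ln R)$. Any three of the $\xi_j$ are independent linear forms in $(x,t,\Lambda)$. Three nonzero $Y_j$ would therefore force $R=O(\ln R)$, so at most two are nonzero.

- If none is nonzero, the left side of (4.3) equals one.
- If exactly one is nonzero, the left side is $1+\tilde Y_j$, which is nonzero by (2.7).
- If two are nonzero, $t/\Lambda$ tends to the crossing time of the two lines. By (3.5) and (3.6) both arguments are at most $\frac\pi2+C\varepsilon$ in absolute value, so (4.1) applies.

Each case contradicts (4.3).

**Charges.** Fix $\Lambda$ and let $t\to+\infty$. In (4.2) replace $\varkappa_{ij}^{n_in_j}$ by $\varkappa_{ij}^{N_in_j}$. This changes only the terms with $n_i<N_i$ and $n_j>0$ for some $i<j$.

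Relative to $\Pi$, such a term is at most a power of $R$ times $\min\{e^{-\alpha_i\xi_i},e^{\alpha_j\xi_j}\}$. This is $O(e^{-c(t+|x|)})$ for some $c>0$, because $\xi_i-\xi_j=(v_j-v_i)t+O(1)$. Therefore

$$
\tau=\prod_{j}\prod_{n=1}^{N_j}\Big(1+X_n^{(j)}\prod_{i<j}\varkappa_{ij}^{N_i}\Big)+O\Big(\Pi\Big[\sum_j\mathcal E_j+e^{-c(t+|x|)}\Big]\Big).
$$

This has the form (2.5), with the same phases and with diverging distances between all constituents. The proof of Theorem 3 applies. ∎

For the first four equations of the table, the hypotheses hold for all orders $N_j$ and all distinct speeds on the listed branches.

## 5. Conclusions

For equations with multi-solitons of the form (2.1), regularization by complex shifts at a generic speed is possible exactly when $\sigma^{N-1}=1$. The single formula (3.2) achieves it in every such case. The resulting solutions are bounded and $\mathcal{PT}$-symmetric, and their charges are real. For $\sigma=1$ they approach the least possible amplitude and the widest possible strip of analyticity.

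The good Boussinesq equation shows both sides of the criterion. For $\frac12<|v|<1$ every order can be regularized, whereas for $|v|<\frac12$ only the odd orders can. The dividing speed is also the endpoint of the range in which Bona and Sachs proved the real soliton to be stable [15].

Some questions remain. Our threshold $\Lambda_0$ is not explicit, and we have not described all admissible shifts. Theorem 4 gives only a sufficient condition, and its displacements break $\mathcal{PT}$-symmetry in general. Nongeneric speeds, and systems described by several $\tau$-functions such as affine Toda field theories, are not covered.
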